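\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[The whole-line ultimate Ishii--Pastur theorem]{A Short Proof of the Whole-Line Ultimate Ishii--Pastur Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Zhang and Zhou proved that the spectral measures of a whole-line ergodic block Jacobi operator, restricted to the energies at which no Lyapunov exponent vanishes, almost surely live on a set of capacity zero. We give a short proof under the same hypotheses. It rests on an elementary inequality for the product of two matrices: a slowly growing solution forces the transfer matrix across $[-n,n]$ to grow more slowly than the ergodic theorem allows. The proof needs no reduction to a half-line, no density of states and no Thouless formula.
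\end{abstract}

\maketitle

\section{Introduction}

Positivity of the Lyapunov exponent forces the spectral measures of a one-dimensional ergodic operator to be singular. Let $T$ be a homeomorphism of a compact metric space $\Omega$, and let $\PP$ be an ergodic invariant Borel probability measure. A bounded measurable function $V:\Omega\to\R$ defines the operators
\begin{equation}\label{eq:scalar}
(H_\omega u)_n=u_{n+1}+u_{n-1}+V(T^n\omega)u_n
\end{equation}
on $\ell^2(\Z)$, with Lyapunov exponent $L(E)$. By the theorem of Ishii \cite{Ishii} and Pastur \cite{Pastur}, the part of a spectral measure lying in $\{L>0\}$ is almost surely concentrated on a Lebesgue null set. Damanik and Fillman asked for a much thinner set.

\begin{problem}[{\cite[Problem~4.7.18]{DF}}]
Show that, for the whole-line operators \eqref{eq:scalar}, this set can almost surely be chosen to have logarithmic capacity zero.
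\end{problem}

The problem was solved by Wang, Zhang and Zhou.

\begin{theorem}[\cite{WZZ}]\label{thm:scalar}
For $\PP$-a.e.\ $\omega$, the spectral measures of $H_\omega$, restricted to $\{E:L(E)>0\}$, are concentrated on a Borel set of capacity zero.
\end{theorem}

Their main theorem concerns block Jacobi operators. Let $A:\Omega\to\operatorname{GL}(m,\C)$ and $B:\Omega\to\operatorname{Her}(m)$ be measurable and essentially bounded, with $\log^+\|A^{-1}\|\in L^1(\PP)$. On $\ell^2(\Z,\C^m)$, put
\[
(\cH_\omega u)_n=A(T^{n-1}\omega)^*u_{n-1}+B(T^n\omega)u_n+A(T^n\omega)u_{n+1}.
\]
The one-step transfer matrix of the equation $\cH_\omega u=zu$ is
\[
M(z,\omega)=\begin{pmatrix}
A(\omega)^{-1}(z-B(\omega))&-A(\omega)^{-1}A(T^{-1}\omega)^*\\
I_m&0
\end{pmatrix},\qquad z\in\C .
\]
Write $L_1(z)\ge\dots\ge L_{2m}(z)$ for its Lyapunov exponents, which are symmetric about zero when $z$ is real. Let
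\[
S_+=\{E\in\R:L_m(E)>0\},
\]
and let $\mu_\omega$ be a maximal spectral measure of $\cH_\omega$.

\begin{theorem}[\cite{WZZ}]\label{thm:main}
For $\PP$-a.e.\ $\omega$, one has $\mu_\omega(S_+\setminus Q_\omega)=0$ for some Borel set $Q_\omega\subset\R$ of capacity zero.
\end{theorem}

\begin{corollary}[\cite{WZZ}]\label{cor:uniform}
When $T$ is uniquely ergodic and $A$, $B$ are continuous, such a set $Q_\omega$ exists for all $\omega\in\Omega$.
\end{corollary}

The purpose of this note is to give a simpler proof of these results.

\subsection{Earlier work and the difficulty of two ends}
Jitomirskaya and Last \cite{JL1,JL2} obtained supports of Hausdorff dimension zero for half-line operators and for quasi-periodic operators on the line. Zero capacity on the half-line is due to Simon \cite{Simon} in the scalar case, and to Goldsheid and Sodin \cite{GS} for matrix-valued potentials. As pointed out in \cite{GS}, what potential theory controls outside a set of capacity zero is an upper limit of growth rates, and this falls short of the limit required by the deterministic Oseledets theorem. On a half-line the boundary condition makes the upper limit sufficient. On the line there is no boundary condition, and both ends have to be treated together.

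Wang, Zhang and Zhou \cite{WZZ} do this by folding the line into a half-line operator of block size $2m$, which is no longer ergodic. They find the growth of the determinant of its Dirichlet solution from a characteristic-polynomial identity, the convergence of eigenvalue counting measures, the block Thouless formula and the upper envelope theorem. They then bound the minors of order $2m-1$ by a Laplace expansion and the Craig--Simon estimate \cite{CS}. The quotient of the two quantities bounds the smallest singular value from below.

\subsection{Idea of the proof}
We use the transfer matrix from $-n$ to $n$. It sees both ends, and it is an iterate of the original cocycle, so the ergodic theorem applies to it directly.

Consider first the operators \eqref{eq:scalar}. For $X,Y\in\operatorname{SL}(2,\C)$ and a unit vector $v$,
\begin{equation}\label{eq:sl2}
\|XY\|\le |Xv|\,\|Y\|+\|X\|\,|Y^{-1}v|.
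\end{equation}
Let $Y$ be the transfer matrix from $-n$ to $0$, let $X$ be the one from $0$ to $n$, and let $v$ be the initial value of a polynomially bounded solution. Outside a set of energies of capacity zero, the upper exponential growth rates of $\|X\|$, $\|Y\|$ and $\|XY\|$ are $L$, $L$ and $2L$. So \eqref{eq:sl2} gives $2L\le L$, that is, $L=0$. Spectrally almost every energy has such a solution, and Theorem~\ref{thm:scalar} follows. For blocks, the same argument is run in the $m$-th exterior power.

Three features are shared with \cite{GS,WZZ}: an envelope theorem produces the exceptional set, $L_m$ appears as a difference of volume growth rates, and Shnol's theorem concludes. Our Lemma~\ref{lem:rates} adapts the subharmonicity argument of \cite{GS}, which builds on \cite{CS,Simon}, from one family of intervals to three. The new step is to compare the three through Lemma~\ref{lem:product}, the general form of \eqref{eq:sl2}. This replaces the folding, all of the finite-volume spectral theory and the expansion of minors. Moreover, the upper and lower bounds now come from a single lemma. Beyond the spectral theorem and basic facts on subharmonic functions, Theorem~\ref{thm:main} uses only the classical theorems of Birkhoff, Furstenberg--Kesten and Brelot--Cartan.

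\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects standard material, and Section~\ref{sec:product} proves the matrix inequality. In Section~\ref{sec:growth} we apply it to transfer matrices and deduce the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transfer matrices}
We write $|\cdot|$ for the Euclidean norm on $\C^d$ and on its exterior powers, and $\|\cdot\|$ for the operator norm. By convention $\|\wedge^0X\|=1$.

After a change on a null set, $A$ and $B$ are Borel and bounded everywhere. Solving $\cH_\omega u=zu$ for $u_1$, or for $u_{-1}$, gives
\begin{equation}\label{eq:bound}
\log^+\|M(z,\omega)^{\pm1}\|\le\log(1+|z|)+g(\omega),
\end{equation}
where $g(\omega)=C+\log^+\|A(\omega)^{-1}\|+\log^+\|A(T^{-1}\omega)^{-1}\|$ is integrable. For integers $a<b$ and $0\le k\le 2m$, set
\[
\Phi_{a,b}(z,\omega)=M(z,T^{b-1}\omega)\cdots M(z,T^a\omega),
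\qquad
f^k_{a,b}(z,\omega)=\frac{\log\|\wedge^k\Phi_{a,b}(z,\omega)\|}{b-a}.
\]
If a sequence $u$ solves $\cH_\omega u=zu$ and $U_n=\binom{u_n}{u_{n-1}}$, then $\Phi_{a,b}U_a=U_b$.

The Lyapunov exponents are defined by $L^0=0$ and
\[
L^k(z)=L_1(z)+\dots+L_k(z)=\lim_{n\to\infty}\int_\Omega f^k_{0,n}(z,\omega)\,d\PP(\omega).
\]
They are finite by \eqref{eq:bound}. The Furstenberg--Kesten theorem \cite{FK} states that, for each fixed $z$,
\begin{equation}\label{eq:FK}
f^k_{0,n}(z,\omega)\longrightarrow L^k(z)\qquad\text{for $\PP$-a.e.\ }\omega.
\end{equation}

We recall why the exponents are symmetric at a real energy $E$. Multiplying out gives
\[
M(E,\omega)^*J(T\omega)M(E,\omega)=J(\omega),\qquad
J(\omega)=\begin{pmatrix}0&-A(T^{-1}\omega)^*\\A(T^{-1}\omega)&0\end{pmatrix}.
\]
Hence $\Phi_{0,n}^{-1}=J(\omega)^{-1}\Phi_{0,n}^*J(T^n\omega)$. Since $\log^+\|J^{\pm1}\|$ is integrable, comparing singular values yields $L_{2m+1-j}(E)=-L_j(E)$. In particular,
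\begin{equation}\label{eq:sym}
L^{m-1}(E)=L^{m+1}(E)=L^m(E)-L_m(E).
\end{equation}

\subsection{Potential theory}

\begin{definition}
A Borel set $Q\subset\C$ has capacity zero if $\iint\log|z-w|\,d\rho(z)\,d\rho(w)=-\infty$ for every probability measure $\rho$ with compact support in $Q$. A property holds quasi-everywhere (q.e.) if it holds outside such a set.
\end{definition}

These sets have zero area, and their class is closed under countable unions \cite[\S3.2]{Ransford}. We use the envelope theorem in the following form.

\begin{theorem}[Brelot--Cartan]\label{thm:cartan}
Let $h$ and $h_1,h_2,\dots$ be subharmonic on $\C$, with $\sup_jh_j$ locally bounded above. If $h_j\to h$ Lebesgue-a.e., then $\limsup_jh_j=h$ q.e.
\end{theorem}

The textbook statement \cite[Theorem~3.4.3]{Ransford} is that $\limsup_jh_j$ agrees q.e.\ with some subharmonic function. That function is $h$, because subharmonic functions which agree a.e.\ are identical \cite[\S2.7]{Ransford}.

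Each $f^k_{a,b}(\cdot,\omega)$ is continuous and subharmonic, since $\wedge^k\Phi_{a,b}$ is holomorphic in $z$ and invertible. The function $L^k$ is subharmonic too, by the argument of Craig and Simon \cite{CS}. Namely, the averages $\int f^k_{0,n}\,d\PP$ are continuous and subharmonic by \eqref{eq:bound}, dominated convergence and Fubini's theorem, and by submultiplicativity they decrease to $L^k$ along $n=1,2,4,\dots$. In particular, $S_+$ is a Borel set.

\subsection{Generalized eigenfunctions}
The next fact is usually called Shnol's theorem; see also \cite{Ber}. We include its standard proof.

\begin{lemma}\label{lem:shnol}
Let $\mu$ be the spectral measure of $\cH_\omega$ associated with a vector $\varphi$. For $\mu$-a.e.\ $E$, the equation $\cH_\omega u=Eu$ has a solution $u\ne0$ with $|u_n|\le C_E(1+|n|)$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Projecting onto the cyclic subspace of $\varphi$ and applying the spectral theorem, we obtain a contraction $W:\ell^2(\Z,\C^m)\to L^2(\mu)$ with $W\varphi=1$ and $(W\cH_\omega\psi)(E)=E\,(W\psi)(E)$. Let $\delta_{n,i}$ be the standard basis, and let $u_n(E)\in\C^m$ have the entries $\overline{(W\delta_{n,i})(E)}$. Taking $\psi=\delta_{n,i}$ shows that $\cH_\omega u(E)=Eu(E)$ for $\mu$-a.e.\ $E$. On the set $\{E:u(E)=0\}$ every function in the range of $W$ vanishes a.e. As $W\varphi=1$, this set is $\mu$-null. Finally, $\int|u_n|^2d\mu\le m$, so $\sum_n(1+n^2)^{-1}|u_n(E)|^2<\infty$ for $\mu$-a.e.\ $E$.
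\end{proof}

\section{A product inequality}\label{sec:product}

The ratio $\|\wedge^k(XY)\|/(\|\wedge^kX\|\,\|\wedge^kY\|)$ is familiar from the avalanche principle \cite{GoSc,DK}, where it is estimated through angles between singular subspaces. The following bound is of the same kind, but it involves just one arbitrary vector.

\begin{lemma}\label{lem:product}
Let $X,Y\in\operatorname{GL}(d,\C)$ and $1\le k<d$. For every unit vector $v\in\C^d$,
\[
\|\wedge^k(XY)\|\le
|Xv|\,\|\wedge^{k-1}X\|\,\|\wedge^kY\|
+|Y^{-1}v|\,\|\wedge^kX\|\,\|\wedge^{k+1}Y\|.
\]
\end{lemma}

\begin{proof}
Complete $v$ to an orthonormal basis. Separating the basis $k$-vectors that contain $v$ from those that do not, we can write any $\xi\in\wedge^k\C^d$ as
\[
\xi=v\wedge\eta+\zeta,\qquad |\eta|^2+|\zeta|^2=|\xi|^2,\qquad |\zeta|=|v\wedge\xi|.
\]
Since this applies to any unit vector, we also see that $|w\wedge\xi|\le|w|\,|\xi|$ for all $w\in\C^d$, in every degree.

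Now take $\xi=(\wedge^kY)\theta$ with $|\theta|=1$. Then $|\eta|\le\|\wedge^kY\|$, and
\[
|\zeta|=|v\wedge\xi|=\bigl|(\wedge^{k+1}Y)(Y^{-1}v\wedge\theta)\bigr|\le\|\wedge^{k+1}Y\|\,|Y^{-1}v|.
\]
Insert these two bounds into
\[
\wedge^k(XY)\,\theta=Xv\wedge(\wedge^{k-1}X)\eta+(\wedge^kX)\zeta.\qedhere
\]
\end{proof}

\section{Growth of whole-line solutions}\label{sec:growth}

\subsection{Transfer matrix asymptotics}

\begin{lemma}\label{lem:rates}
There is a sequence $n_j\to\infty$ such that, for $\PP$-a.e.\ $\omega$, for q.e.\ $z\in\C$ and for all $0\le k\le2m$,
\[
\limsup_{j\to\infty}f^k_{0,n_j}(z,\omega)
=\limsup_{j\to\infty}f^k_{-n_j,0}(z,\omega)
=\limsup_{j\to\infty}f^k_{-n_j,n_j}(z,\omega)=L^k(z).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the standard Gaussian measure on $\C$. By \eqref{eq:FK} and Fubini's theorem, $f^k_{0,n}\to L^k$ in measure with respect to $\nu\times\PP$. Since $f^k_{a,b}(z,\omega)=f^k_{0,b-a}(z,T^a\omega)$ and $T$ preserves $\PP$, the same is true of $f^k_{-n,0}$ and $f^k_{-n,n}$. Choose $n_j$ along which these finitely many sequences converge $\nu\times\PP$-a.e. Then, for $\PP$-a.e.\ $\omega$, they converge for Lebesgue-a.e.\ $z$.

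By \eqref{eq:bound},
\[
f^k_{a,b}(z,\omega)\le k\log(1+|z|)+\frac{k}{b-a}\sum_{i=a}^{b-1}g(T^i\omega).
\]
For $\PP$-a.e.\ $\omega$, the last term is bounded over all intervals with $a\le0\le b$, by Birkhoff's theorem for $T$ and $T^{-1}$. Thus Theorem~\ref{thm:cartan} applies to each of the sequences.
\end{proof}

\subsection{The slowest solution}

\begin{proposition}\label{prop:growth}
For $\PP$-a.e.\ $\omega$, there is a Borel set $Q_\omega\subset\R$ of capacity zero with the following property. If $E\in\R\setminus Q_\omega$, then every solution $u\neq0$ of $\cH_\omega u=Eu$ satisfies
\[
\limsup_{|n|\to\infty}\frac{\log|u_n|}{|n|}\ge L_m(E).
\]
\end{proposition}

\begin{proof}
Let $Q_\omega$ consist of the real points of the exceptional set in Lemma~\ref{lem:rates}. Normalize $u$ so that $|U_0|=1$, and let $\gamma$ be any real number larger than the upper limit in question. Then $|U_{\pm n}|\le Ce^{\gamma n}$ for $n\ge0$. Lemma~\ref{lem:product}, with $X=\Phi_{0,n}$, $Y=\Phi_{-n,0}$ and $v=U_0$, reads
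\[
\|\wedge^m\Phi_{-n,n}\|\le
|U_n|\,\|\wedge^{m-1}\Phi_{0,n}\|\,\|\wedge^m\Phi_{-n,0}\|
+|U_{-n}|\,\|\wedge^m\Phi_{0,n}\|\,\|\wedge^{m+1}\Phi_{-n,0}\|.
\]
Apply $\frac1n\log$ and take the upper limit along $n_j$. By Lemma~\ref{lem:rates} and \eqref{eq:sym},
\[
2L^m(E)\le\gamma+L^m(E)+\max\{L^{m-1}(E),L^{m+1}(E)\}=\gamma+2L^m(E)-L_m(E).
\]
Hence $\gamma\ge L_m(E)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\omega$ and $Q_\omega$ as in Proposition~\ref{prop:growth}. No energy in $S_+\setminus Q_\omega$ has a nonzero solution of at most linear growth. By Lemma~\ref{lem:shnol}, this set is null for the spectral measure of every vector. Its spectral projection is therefore zero, and $\mu_\omega(S_+\setminus Q_\omega)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
We check, for every $\omega$ and with $n_j=j$, the parts of Lemma~\ref{lem:rates} that were used above. These are the upper bounds for $f^k_{0,n}$ and $f^k_{-n,0}$, and the equality for $f^m_{-n,n}$.

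Furman's theorem \cite[Theorem~1]{Furman} on continuous subadditive cocycles over uniquely ergodic systems gives
\[
\limsup_{n\to\infty}\,\sup_\omega f^k_{0,n}(z,\omega)\le L^k(z),\qquad z\in\C.
\]
This yields the upper bounds on all three families of intervals. As $g$ is now bounded, the equality will follow from Theorem~\ref{thm:cartan} once we know that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\,\inf_\omega f^m_{0,n}(z,\omega)\ge L^m(z),\qquad z\in\C\setminus\R.
\end{equation}
This is a standard property of energies off the spectrum (compare \cite[Theorem~1]{GS}), and we recall a proof.

Fix $z\notin\R$. Let $\mathcal V(\omega)\subset\C^{2m}$ be the space of initial values $U_0$ of solutions that are square-summable at $-\infty$, so that $M(z,\omega)\mathcal V(\omega)=\mathcal V(T\omega)$. Let $\cH^-_\omega$ be the Dirichlet restriction of $\cH_\omega$ to $n\le-1$, and let $G(\omega)$ be the $(-1,-1)$ block of $(\cH^-_\omega-z)^{-1}$. Then $\mathcal V(\omega)$ is the graph
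\[
u_{-1}=-G(\omega)A(T^{-1}\omega)u_0 .
\]
It has dimension $m$, and it is continuous in $\omega$ because $\cH^-_\omega$, and hence its resolvent, is strongly continuous. So
\[
\phi(\omega)=\log\bigl\|\wedge^m\bigl(M(z,\omega)|_{\mathcal V(\omega)}\bigr)\bigr\|
\]
is continuous. Since $\wedge^m\mathcal V(\omega)$ is a line, we have $f^m_{0,n}(z,\omega)\ge\frac1n\sum_{i=0}^{n-1}\phi(T^i\omega)$. By unique ergodicity, the right-hand side tends uniformly to $\int\phi\,d\PP$, which is the sum of the Lyapunov exponents of the cocycle restricted to $\mathcal V$.

In the two-sided Oseledets splitting \cite{Oseledets}, a vector with positive exponent decays exponentially at $-\infty$, and a vector with negative exponent grows there. The restriction to $\mathcal V$ therefore has all the positive exponents, with their full multiplicities, and no negative ones. Thus $\int\phi\,d\PP=\sum_j\max\{L_j(z),0\}\ge L^m(z)$, which proves \eqref{eq:lower}.
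\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Apply Theorem~\ref{thm:main} with $m=1$, $A=1$ and $B=V$.
\end{proof}

\end{document}
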